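\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\Qed}{\hfill\rule{1ex}{1ex}\medskip}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Log-Concavity of the Chromatic Polynomial\\ in a Real Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Welsh and Brenti conjectured that the chromatic polynomial of a graph satisfies
$P_G(x)^2\ge P_G(x-1)P_G(x+1)$ at every positive integer $x$. Seymour disproved
this. Dong, Koh and Teo then conjectured the inequality for real $x\ge n$, where
$n$ is the number of vertices, and Zhang and Dong recently proved it for
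$x\ge n-1$. An inequality with steps of length one does not decide whether
$\log P_G$ is a concave function. We prove that it is strictly concave on
$[n,\infty)$. It remains concave when $P_G$ is divided by the chromatic
polynomial of any clique of $G$, and the same is true of every antiferromagnetic
Potts partition function. The threshold $n$ is within one of the best possible.
The main tool is a comparison theorem for sums over partitions in which the
number of blocks carries a general weight.
\end{abstract}

\section{Introduction}

Consider a simple graph $G$ on $n\ge1$ vertices. Its {\it chromatic polynomial}
is
\begin{equation}\label{factorial}
P_G(x)=\sum_{k} a_k(G)\,(x)_k ,
\end{equation}
where $(x)_k=x(x-1)\cdots(x-k+1)$ and $a_k(G)$ counts the partitions of the
vertex set into $k$ nonempty stable sets. At a positive integer $x$ it counts the
proper colorings of $G$ with $x$ available colors. We will be concerned with the
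values of $P_G$. The log-concavity of its coefficients is a separate matter,
settled by Huh~\cite{huh}.

Welsh, and independently Brenti~\cite{brenti}, conjectured that
\begin{equation}\label{welsh}
P_G(x)^2\ge P_G(x-1)\,P_G(x+1)
\end{equation}
for all positive integers $x$. Seymour~\cite{seymour} found large graphs which
violate~(\ref{welsh}) at $x=6$. Dong, Koh and Teo~\cite{dkt} conjectured
that~(\ref{welsh}) does hold for all real $x\ge n$. This has now been proved by
Zhang and Dong~\cite{zd}, who obtain the optimal range $x\ge n-1$.

Once $x$ is real, one would like to know whether $P_G$ is log-concave as a
function, that is, whether
\begin{equation}\label{laguerre}
P_G'(x)^2\ge P_G(x)\,P_G''(x)\qquad\mbox{for all } x\ge n .
\end{equation}
This is not a formal consequence of~(\ref{welsh}), which is unchanged when $P_G$
is multiplied by a positive function of period one. For sparse graphs one can
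appeal to the location of the roots. Fadnavis~\cite{fadnavis} used the bounds of
Sokal~\cite{sokal} and Borgs to prove log-concavity for $x>C\Delta+1$, where
$\Delta$ is the maximum degree and $C<10$. However, knowing that the roots lie in
the disc $|\zeta|\le R$ only gives log-concavity for $x\ge\sqrt2R$, and the
complete graph forces $R\ge n-1$. So no bound of this form can
give~(\ref{laguerre}) for all graphs. We have not seen~(\ref{laguerre}) stated as
a formal conjecture, but to our knowledge it has remained open.

We will prove~(\ref{laguerre}) in the following stronger form. If $G$ has a
clique on $r$ vertices, then
\[
-\frac{d^2}{dx^2}\log P_G(x)\ \ge\ \sum_{i=0}^{r-1}\frac1{(x-i)^2}
\qquad\mbox{for all } x\ge n,
\]
with equality only when the clique is all of $G$. The proof also applies to the
antiferromagnetic Potts model with arbitrary interactions.

The left side of~(\ref{laguerre}) minus the right is a quadratic form in the
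numbers $a_k(G)$. Its sign would be easy to determine if the sequence
$k!\,a_k(G)$ were log-concave. Seymour's graphs show that this is false, since
the binomial transform preserves log-concavity~\cite{walkup}. We therefore
replace the numbers $(x)_k$ in~(\ref{factorial}) by a general sequence of
weights. The resulting sums satisfy an inequality which can be proved by
induction on the number of vertices. It shows that $k!\,a_k(G)$ is log-concave
``on average,'' for a specified cone of averages. We then check that the
quadratic form is a sum of averages from this cone.

Section~\ref{weighted} sets up the weighted graphs and the recurrences we need.
The comparison theorem is proved in Section~\ref{comparison}.
Section~\ref{binomial} analyzes the quadratic form and does not involve graphs.
The two parts are combined in Section~\ref{main}, and the last section lists what
remains open.

\section{Weighted graphs and their partitions}\label{weighted}

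A {\it weighted graph} $G$ is a finite set $V$ together with a number
$\theta_{uv}=\theta_{vu}\in[0,1]$ for each pair of distinct $u,v\in V$. For
$B\subseteq V$ put
\[
\theta(B)=\prod_{\{u,v\}\subseteq B}\theta_{uv},
\]
so that $\theta(B)=1$ when $|B|\le1$. The {\it weight} of a partition of $V$ is
the product of $\theta(B)$ over its blocks $B$. Let $a_k(G)$ be the total weight
of the partitions with $k$ blocks, and define $P_G$ by~(\ref{factorial}). If
$|V|=n$ then $a_n(G)=1$; this includes the case $n=0$. Thus $P_G(x)>0$ for
$x>n-1$.

A simple graph is regarded as a weighted graph by setting $\theta_{uv}=0$ on its
edges and $\theta_{uv}=1$ on its non-edges. In general, for a positive integer
$x$, grouping colorings by their color classes gives
\[
P_G(x)=\sum_{\kappa:V\to\{1,\ldots,x\}}\ \
\prod_{\{u,v\}:\,\kappa(u)=\kappa(v)}\theta_{uv}.
\]
This is the partition function of the antiferromagnetic Potts model, or the
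multivariate Tutte polynomial with edge variables $\theta_{uv}-1\in[-1,0]$;
see~\cite{multi}.

An {\it induced subgraph} is obtained by restricting the weights to a subset of
$V$, and $G-B$ denotes the one on $V\setminus B$. A {\it clique} is a set
$K\subseteq V$ with $\theta_{uv}=0$ for all distinct $u,v\in K$. The empty set is
a clique.

\begin{lemma}\label{blocks}
Let $G$ be a weighted graph on $n$ vertices, let $v$ be a vertex, and let $K$ be
a clique of size $r$. For every $k\ge0$,
\begin{align}
\sum_{B\ni v}\theta(B)\,a_k(G-B)&=a_{k+1}(G),\label{rec1}\\
\sum_{B\ne\emptyset}(|B|-1)\,\theta(B)\,a_k(G-B)&=(n-k-1)\,a_{k+1}(G),
\label{rec2}\\
\sum_{\emptyset\ne B\subseteq V\setminus K}\theta(B)\,a_k(G-B)
&=(k+1-r)\,a_{k+1}(G).\label{rec3}
\end{align}
\end{lemma}

\pf For nonempty $B$, the number $\theta(B)a_k(G-B)$ is the total weight of the
partitions of $V$ into $k+1$ blocks, one of which is $B$. In a partition with
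$k+1$ blocks, exactly one block contains $v$, and the numbers $|B|-1$ add up to
$n-k-1$. If the weight of the partition is not zero, exactly $r$ of its blocks
meet $K$. \Qed

\section{The sums $Z_G$ and a comparison theorem}\label{comparison}

For a weighted graph $G$ on at most $n$ vertices and a real sequence
$\al=(\al_0,\ldots,\al_n)$, define
\[
Z_G(\al)=\sum_k \al_k\,a_k(G).
\]
The choice $\al_k=(x)_k$ gives $P_G(x)$. If all the $\al_k$ are positive, then so
is $Z_G(\al)$. We write $S\al=(\al_1,\ldots,\al_n)$ for the shifted sequence, so
that $(S\al)_k=\al_{k+1}$.

\begin{definition}
A pair $(\al,\be)$ of positive sequences indexed by $0,\ldots,n$ is
{\em $n$-admissible} if $\be_k/\al_k$ is weakly increasing in $k$ and
\begin{equation}\label{growth}
\be_{k+1}\ge(n-1-k)\,\be_k\qquad\mbox{for } 0\le k<n .
\end{equation}
\end{definition}

If $(\al,\be)$ is $n$-admissible, then $(S\al,S\be)$ is $(n-1)$-admissible. So is
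the pair obtained by discarding $\al_n$ and $\be_n$. No growth condition is
imposed on $\al$, and this freedom will be essential in
Proposition~\ref{average}.

\begin{thm}[Comparison Theorem]\label{compare}
Let $(\al,\be)$ be $n$-admissible. If $G$ is a weighted graph on $n$ vertices and
$F$ is an induced subgraph, then
\[
\frac{Z_F(\be)}{Z_F(\al)}\le\frac{Z_G(\be)}{Z_G(\al)} .
\]
\end{thm}

\pf The proof is by induction on $n$. There is nothing to prove for $n=0$, and
for $n=1$ the assertion is that $\be_0/\al_0\le\be_1/\al_1$. Let $n\ge2$. The
induction hypothesis compares each $G-v$ with its induced subgraphs, so we may
assume that $F=G-v$. Put
\[
\sigma=\frac{Z_F(\be)}{Z_F(\al)},\qquad \rho=\frac{Z_F(S\be)}{Z_F(S\al)} .
\]
Throughout the proof, $B$ ranges over sets of vertices of $F$, and $\gamma$
stands for either $\al$ or $\be$.

Applying the induction hypothesis to $F$ and the pair $(S\al,S\be)$, we have
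\begin{equation}\label{ih}
Z_{F-B}(S\be)\le\rho\,Z_{F-B}(S\al)\qquad\mbox{for all } B .
\end{equation}
Since $a_0(F)=0$, equation~(\ref{rec1}) shows that for each vertex $u$ of $F$,
\begin{equation}\label{one}
Z_F(\gamma)=\sum_{B\ni u}\theta(B)\,Z_{F-B}(S\gamma).
\end{equation}
Together, (\ref{ih}) and~(\ref{one}) give $\sigma\le\rho$.

Next apply~(\ref{rec1}) to the vertex $v$ of $G$, writing its block as
$B\cup\{v\}$. We get
\[
Z_G(\gamma)=\sum_{B}\theta(B)\Bigl(\prod_{u\in B}\theta_{uv}\Bigr)
Z_{F-B}(S\gamma),
\]
where $B$ may be empty. For each $u$, subtract $\theta_{uv}$ times
equation~(\ref{one}). With $w=\sum_u\theta_{uv}$, the result is
\begin{equation}\label{split}
Z_G(\gamma)=w\,Z_F(\gamma)+R(\gamma),
\end{equation}
where
\[
R(\gamma)=Z_F(S\gamma)-\sum_{B\ne\emptyset}t(B)\,\theta(B)\,Z_{F-B}(S\gamma),
\qquad
t(B)=\sum_{u\in B}\theta_{uv}-\prod_{u\in B}\theta_{uv}.
\]
For nonempty $B$ we have $0\le t(B)\le|B|-1$. The first inequality holds because
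the product is at most each of its factors. The second is a rearrangement of
$1-\prod\theta_{uv}\le\sum(1-\theta_{uv})$.

The lower bound on $t(B)$, combined with~(\ref{ih}) and the definition of $\rho$,
gives
\[
R(\be)\ge\rho\,R(\al).
\]
The upper bound, combined with~(\ref{rec2}) for the $(n-1)$-vertex graph $F$ and
with~(\ref{growth}), gives
\[
R(\be)\ \ge\ \sum_{k=1}^{n-1}\bigl(\be_{k+1}-(n-1-k)\be_k\bigr)\,a_k(F)\ \ge\ 0.
\]
Since $0<\sigma\le\rho$, it follows that
\[
R(\be)\ge\frac{\sigma}{\rho}\,R(\be)\ge\sigma R(\al).
\]
Also $Z_F(\be)=\sigma Z_F(\al)$, so~(\ref{split}) yields
$Z_G(\be)\ge\sigma Z_G(\al)$. \Qed

Before going on, we show how the Comparison Theorem accounts for steps of length
one. For simple graphs the last assertion below is contained in the theorem of
Zhang and Dong~\cite{zd}.

\begin{corollary}\label{unit}
Let $G$ be a weighted graph on $n$ vertices and let $F$ be an induced subgraph.
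On the interval $(n-1,\infty)$, the ratio $P_G(x)/P_F(x)$ is weakly increasing
and the ratio $P_G(x+1)/P_G(x)$ is weakly decreasing. In particular,
{\rm(\ref{welsh})} holds for all real $x\ge n$.
\end{corollary}

\pf For $n-1<x\le y$, the sequences $\al_k=(x)_k$ and $\be_k=(y)_k$ form an
$n$-admissible pair. This proves the first assertion. From
$(x+1)_k=(x)_k+k(x)_{k-1}$ and~(\ref{rec3}) with $K=\emptyset$, we obtain the
familiar identity
\[
P_G(x+1)=\sum_{B\subseteq V}\theta(B)\,P_{G-B}(x).
\]
After division by $P_G(x)$, each term on the right is weakly decreasing. This
gives~(\ref{welsh}) for $x>n$, and the case $x=n$ follows by continuity. \Qed

For derivatives we need a different choice of weights. Fix a clique $K$ of size
$r$ in $G$, and put
\begin{equation}\label{defc}
N=n-r,\qquad c_k=k!\,a_{k+r}(G)\quad(0\le k\le N),
\end{equation}
with $c_k=0$ for all other integers $k$. For $0\le k<l$, let
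\begin{equation}\label{defD}
D_{k,l}=c_kc_{l-1}-c_{k-1}c_l .
\end{equation}
For a log-concave sequence without internal zeros, all these minors would be
nonnegative. The following proposition is our substitute.

\begin{proposition}\label{average}
Let $1\le k\le N$. Suppose that $\phi_{k+1},\ldots,\phi_{N+1}$ are nonnegative
and satisfy
\[
l\,\phi_{l+1}\ge(N-l)\,\phi_l\qquad\mbox{for } k<l\le N .
\]
Then $\displaystyle\sum_{l=k+1}^{N+1}\phi_l\,D_{k,l}\ge0$.
\end{proposition}

\pf Let $m=k+r-1$. Define $\be=(\be_0,\ldots,\be_n)$ by $\be_i=0$ for $i\le m$
and
\[
\be_{l+r-1}=(l-1)!\,\phi_l\qquad\mbox{for } k<l\le N+1 .
\]
The hypothesis on $\phi$ says that $\be$ satisfies~(\ref{growth}). For
$0<\ep<1/n$, set
\[
\be^\ep_i=\be_i+\ep^{\,n+1-i},\qquad
\al^\ep_i=\begin{cases}\ep^{\,m-i}&\mbox{if } i\le m,\\
\ep\,\be^\ep_i&\mbox{if } i>m.\end{cases}
\]
These sequences are positive, and $\be^\ep$ still satisfies~(\ref{growth}). The
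ratio $\be^\ep_i/\al^\ep_i$ equals $\ep^{\,n+1-m}$ for $i\le m$ and $1/\ep$ for
$i>m$. Hence the pair is $n$-admissible. As $\ep\to0$, the sequence $\be^\ep$
tends to $\be$, while $\al^\ep$ tends to the sequence with a $1$ in position $m$
and zeros elsewhere. Clearing denominators in Theorem~\ref{compare} and taking
the limit gives
\[
a_m(G)\,Z_{G-B}(\be)\le a_m(G-B)\,Z_G(\be)\qquad\mbox{for all } B\subseteq V.
\]
Multiply by $\theta(B)$ and sum over the nonempty sets $B$ disjoint from $K$.
By~(\ref{rec3}), we obtain
\[
a_{k+r-1}(G)\sum_{l=k+1}^{N+1}\phi_l\,c_l\ \le\
k\,a_{k+r}(G)\sum_{l=k+1}^{N+1}\phi_l\,c_{l-1}.
\]
Multiplication by $(k-1)!$ finishes the proof. \Qed

\section{Derivatives in the binomial basis}\label{binomial}

In this section $z$ is a real variable, $b_k=\binom zk$, and primes denote
derivatives in $z$. Let $c_0,\ldots,c_N$ be any real numbers, extended by zero,
and define $D_{k,l}$ by~(\ref{defD}). For the polynomial $Q=\sum_kc_kb_k$ we have
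\[
(Q')^2-QQ''=\sum_{i,j\ge0}c_ic_jM_{i,j},\qquad\mbox{where}\quad
M_{i,j}=b_i'b_j'-\tfrac12\bigl(b_i''b_j+b_ib_j''\bigr).
\]
We will sum by parts along the lines on which $i+j$ is constant. Combining such a
summation with Vandermonde's convolution is a known way to pass from log-concave
coefficients to log-concavity in a parameter; see Karp and Sitnik~\cite{ks}. For
that purpose one needs only the signs of the partial sums. To use
Proposition~\ref{average}, we also need their rate of growth.

For $0\le k\le l$, define
\[
A_{k,l}=\sum_{\substack{i+j=k+l-1\\ i,j\ge k}}M_{i,j}.
\]
In particular, $A_{k,k}=0$ and $A_{k,k+1}=M_{k,k}$.

\begin{lemma}\label{parts}
For $0\le k<l$ we have $A_{0,l}=0$ and
\begin{align}
A_{k,l+1}-A_{k+1,l}&=2M_{k,l},\label{A1}\\
l\,A_{k,l+1}+k\,A_{k+1,l}&=(2z-k-l+1)\,A_{k,l}.\label{A2}
\end{align}
Moreover,
\begin{equation}\label{expand}
(Q')^2-QQ''=\sum_{k=1}^{N}\ \sum_{l=k+1}^{N+1}A_{k,l}\,D_{k,l}.
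\end{equation}
\end{lemma}

\pf The sums defining $A_{k,l+1}$ and $A_{k+1,l}$ differ only in the terms
$M_{k,l}$ and $M_{l,k}$, which are equal. This is~(\ref{A1}).

Now $M_{i,j}$ is obtained from $\binom xi\binom yj$ by applying the operator
$-\frac12(\partial_x-\partial_y)^2$ and setting $x=y=z$. This operator
annihilates polynomials in $x+y$ and commutes with multiplication by them. By
Vandermonde's convolution,
\[
\sum_{i+j=l-1}\binom xi\binom yj=\binom{x+y}{l-1},
\]
and so $A_{0,l}=0$. In the same way, the identity
\[
(x+y-i-j)\binom xi\binom yj
=(i+1)\binom x{i+1}\binom yj+(j+1)\binom xi\binom y{j+1}
\]
gives $(2z-i-j)M_{i,j}=(i+1)M_{i+1,j}+(j+1)M_{i,j+1}$. Sum this over the pairs
$(i,j)$ occurring in $A_{k,l}$. On the right, each term of $A_{k,l+1}$ appears
with coefficient $k+l$, except for the two extreme terms, which have coefficient
$l$. Thus
\[
(2z-k-l+1)A_{k,l}=(k+l)A_{k,l+1}-2kM_{k,l},
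\]
and~(\ref{A2}) follows from~(\ref{A1}).

Finally, expand $\sum_{0\le k<l}A_{k,l}D_{k,l}$. The coefficient of $c_k^2$ is
$A_{k,k+1}=M_{k,k}$. For $k<l$, the coefficient of $c_kc_l$ is
$A_{k,l+1}-A_{k+1,l}=2M_{k,l}$. So the sum equals $(Q')^2-QQ''$. Its terms with
$k=0$ or $l>N+1$ vanish, which leaves~(\ref{expand}). \Qed

For example, $A_{1,2}=1$, $A_{1,3}=z-1$ and $A_{2,3}=(2z^2-2z+1)/4$. Take $G$ to
be the cycle of length four and $K$ to be an edge. Then~(\ref{defc}) gives
$(c_0,c_1,c_2)=(1,2,2)$, so $Q=z^2+z+1$, and~(\ref{expand}) reads
\[
2z^2+2z-1=1\cdot2+(z-1)\cdot4+\frac{2z^2-2z+1}{4}\cdot4 .
\]

When $z\ge k$ we have $b_k>0$, and we can put
\[
g_k=\sum_{i=0}^{k-1}\frac1{z-i},\qquad h_k=\sum_{i=0}^{k-1}\frac1{(z-i)^2}.
\]
Then $b_k'=b_kg_k$ and $b_k''=b_k(g_k^2-h_k)$. Hence, for $k\le l\le z$,
\begin{equation}\label{Mformula}
M_{k,l}=-\tfrac12\,b_kb_l\bigl((g_l-g_k)^2-h_k-h_l\bigr).
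\end{equation}

\begin{lemma}\label{rate}
If $0\le k<l\le z$, then $l\,A_{k,l+1}\ge(z-l)\,A_{k,l}$.
\end{lemma}

\pf Fix $l$ and $z$. For $0\le k<l$, write
\[
E_k=l\,A_{k,l+1}-(z-l)A_{k,l},\qquad e_k=z(l-k)+l,
\]
and
\[
f_k=\frac{z-k+1}{e_k},\qquad q_k=(g_l-g_k)^2-h_k-h_l .
\]
We have $E_0=0$ by Lemma~\ref{parts}, and we will prove $E_k\ge0$ by induction on
$k$.

Using~(\ref{A1}) and~(\ref{A2}), we can express $E_k$ in terms of $M_{k,l}$ and
either one of $A_{k,l}$ and $A_{k+1,l}$. Since
$l(2z-k-l+1)-(k+l)(z-l)=e_k$, the two expressions are
\begin{align*}
(k+l)\,E_k&=e_kA_{k,l}+2kl\,M_{k,l},\\
(2z-k-l+1)\,E_k&=e_kA_{k+1,l}+2l(z-k+1)\,M_{k,l}.
\end{align*}
Let $0\le k\le l-2$. Replace $k$ by $k+1$ in the first equation and use the
second to eliminate $A_{k+1,l}$. This gives
\begin{align*}
\frac{k+l+1}{e_{k+1}}\,E_{k+1}-\frac{2z-k-l+1}{e_k}\,E_k
&=2l\left(\frac{k+1}{e_{k+1}}M_{k+1,l}-\frac{z-k+1}{e_k}M_{k,l}\right)\\
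&=l\,b_kb_l\,\bigl(f_kq_k-f_{k+1}q_{k+1}\bigr),
\end{align*}
where the last step uses~(\ref{Mformula}) and $(k+1)b_{k+1}=(z-k)b_k$. Both
fractions on the left are positive. So it is enough to show that $f_kq_k$ is
weakly decreasing for $0\le k\le l-1$.

Put $d=z-l+1\ge1$ and $s=l-k\ge1$. In these terms,
\[
f_k=\frac{d+s}{zs+l},\qquad
g_l-g_k=T_s,\quad\mbox{where } T_s=\sum_{j=0}^{s-1}\frac1{d+j}.
\]
Because $l\le zd$, the fraction $f_k$ is weakly decreasing in $s$, and hence
weakly increasing in $k$. Therefore $f_k(h_k+h_l)$ is weakly increasing in $k$.

It remains to show that
\[
f_k\,(g_l-g_k)^2=T_s\cdot\frac{s}{zs+l}\cdot\frac{(d+s)T_s}{s}
\]
increases with $s$. The first two factors clearly do. For the third, we use
$dT_s\le s$ to get
\[
s(d+s+1)\,T_{s+1}-(s+1)(d+s)\,T_s=\frac{s(d+s+1)}{d+s}-d\,T_s>0 .
\]
This completes the induction. \Qed

\section{Log-concavity of $P_G$}\label{main}

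The growth supplied by Lemma~\ref{rate} is what Proposition~\ref{average}
requires as soon as $z\ge N$. This gives the main result.

\begin{thm}\label{logconcave}
Let $G$ be a weighted graph on $n$ vertices, and let $K$ be a clique of size
$r<n$. Then $\log\bigl(P_G(x)/(x)_r\bigr)$ has negative second derivative for all
$x\ge n$. Equivalently,
\[
P_G'(x)^2-P_G(x)P_G''(x)\ >\ P_G(x)^2\sum_{i=0}^{r-1}\frac1{(x-i)^2}
\qquad\mbox{for all } x\ge n .
\]
\end{thm}

\pf Use the notation of~(\ref{defc}), and let $z=x-r$, so that $z\ge N\ge1$. A
partition of nonzero weight has at least $r$ blocks. Therefore
\[
\frac{P_G(x)}{(x)_r}=\sum_{k=0}^{N}a_{k+r}(G)\,(z)_k
=\sum_{k=0}^Nc_k\binom zk=Q(z),
\]
and $Q(z)>0$. We must show that the right side of~(\ref{expand}) is positive.

Fix $k$ with $1\le k\le N$, and put $\phi_l=A_{k,l}$ for $k<l\le N+1$.
By~(\ref{Mformula}),
\[
\phi_{k+1}=M_{k,k}=b_k^2h_k>0 .
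\]
Lemma~\ref{rate} and induction on $l$ now give
\[
l\,\phi_{l+1}\ge(z-l)\,\phi_l\ge(N-l)\,\phi_l\ge0\qquad\mbox{for } k<l\le N.
\]
So Proposition~\ref{average} shows that each inner sum in~(\ref{expand}) is
nonnegative. The inner sum for $k=N$ is $b_N^2h_Nc_N^2$, which is positive
because $c_N=N!$. \Qed

In the excluded case $r=n$, we have $P_G(x)=(x)_n$ and the inequality becomes an
equality. Taking $K=\emptyset$ in the theorem, we obtain~(\ref{laguerre}), and
with it a version of~(\ref{welsh}) for steps of every length.

\begin{corollary}
The chromatic polynomial of a simple graph on $n\ge1$ vertices is strictly
log-concave on $[n,\infty)$. In particular,
\[
P_G(x)^2>P_G(x-t)\,P_G(x+t)
\]
for all real $x$ and $t>0$ with $x-t\ge n$. The same holds for the partition
function of any antiferromagnetic Potts model on $n$ sites, as a function of the
number of states. \Qed
\end{corollary}

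The clique in Theorem~\ref{logconcave} lets us lower the threshold for graphs
which decompose.

\begin{corollary}
Let the simple graph $G$ be the union of induced subgraphs $G_1,\ldots,G_p$, each
with at most $m$ vertices. Suppose that each $G_i$ meets
$G_1\cup\cdots\cup G_{i-1}$ in a clique $K_i$, which may be empty. Then $P_G$ is
log-concave on $[m,\infty)$. In particular, one may take $m$ to be the largest
number of vertices in a block of $G$.
\end{corollary}

\pf The standard formula for gluing along a clique~\cite{dkt} gives
\[
P_G(x)=\prod_{i=1}^p\frac{P_{G_i}(x)}{(x)_{|K_i|}},
\]
where $K_1=\emptyset$. Each factor either equals $1$ or is positive and
log-concave on $[m,\infty)$ by Theorem~\ref{logconcave}. \Qed

\section{Comments and open questions}

(a) The complete graph has $P_G(n-1)=0$, so the threshold in
Theorem~\ref{logconcave} cannot be lowered past $n-1$. We have not been able to
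treat the remaining unit interval. There the growth given by Lemma~\ref{rate}
would fall short of what Proposition~\ref{average} needs.

\begin{question}
Is the chromatic polynomial of every graph on $n$ vertices log-concave on
$(n-1,\infty)$?
\end{question}

\medskip

(b) Bartels and Welsh~\cite{bw} studied the number of colors which actually occur
in a uniformly random proper coloring. Mosca~\cite{mosca} showed that deleting an
edge can increase the mean of this number. The Comparison Theorem shows that
deleting vertices cannot, provided the number $q\ge n$ of available colors is
held fixed. Indeed, let $\al_k=(q)_k$, and let $\be_k$ equal $\al_k$ for $k<m$
and $2\al_k$ for $k\ge m$. This pair is $n$-admissible, and $Z_G(\be)/Z_G(\al)-1$
is the probability that at least $m$ colors occur. So the number of colors used
on $G$ stochastically dominates the corresponding number for any induced
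subgraph.

\medskip

(c) Dong~\cite{dong} proved that $P_G(x)/x^n\ge P_G(x-1)/(x-1)^n$ for $x\ge n$,
which settled the ``shameful conjecture'' of~\cite{bw}. A log-concave function
with a positive limit at infinity is weakly increasing. So a positive answer to
the next question would give a common strengthening of~(\ref{laguerre}) and, for
$x\ge n+1$, of Dong's inequality.

\begin{question}
Is $P_G(x)/x^n$ log-concave on $[n,\infty)$ for every graph $G$ on $n$ vertices?
\end{question}

\end{document}
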